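\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The sharp constant for joints with multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a joint $x$ of a collection of $L$ lines in $\F^3$, where $\F$ is any field, let $N(x)$ count the non-coplanar triples of lines through $x$. We prove that $\sum_x N(x)^{1/2}\le L^{3/2}/\sqrt3$, and show by examples over finite fields that this constant is optimal. The best earlier constant was $1$. The bound follows from a weighted inequality which is also sharp in $\R^3$. Without the weights, the optimal constant in $\R^3$ is at least $1/2$ and strictly below $1/\sqrt3$; in particular, generic planes are not extremal. We improve the known upper and lower bounds in every higher dimension too, and in the last section we extend the upper bounds to algebraic curves.
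\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field, $n\ge 3$, and $\LL$ a collection of $L$ lines in $\F^n$. A \emph{joint} of $\LL$ is a point at which $n$ of the lines meet in linearly independent directions, and we write $J$ for the set of joints. The question of how large $J$ can be goes back to \cite{CEG}. Guth and Katz \cite{GK} showed that $|J|=O(L^{3/2})$ in $\R^3$, and the bound $|J|=O_n(L^{n/(n-1)})$ in $\R^n$ is due to Kaplan, Sharir and Shustin \cite{KSS} and to Quilodr\'an \cite{Q}. Yu and Zhao \cite{YZ} then found the optimal constant over every field:
\begin{equation}\label{eq:YZ}
|J|^{n-1}\le \frac{n!}{n^n}\,L^n .
\end{equation}
Equality is approached by taking $m\to\infty$ generic hyperplanes, which form $\binom m{n-1}$ lines and $\binom mn$ joints. Chao and Yu \cite{CY} proved that this configuration is exactly optimal.

The \emph{multiplicity} $N(x)$ of a joint $x$ is the number of unordered $n$-tuples of lines of $\LL$ through $x$ with independent directions. Carbery asked whether
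\begin{equation}\label{eq:carbery}
\sum_{x\in J}N(x)^{\frac1{n-1}}\le C\cdot L^{\frac n{n-1}}
\end{equation}
with $C$ depending only on $n$. Iliopoulou \cite{I} proved this in $\R^3$, Hablicsek \cite{H} proved it under a genericity hypothesis, and Zhang \cite{Z} settled it for all $n$ and $\F$. A stronger estimate in $\R^3$, with an unspecified constant, is in \cite{CI}.

Let $C_n(\F)$ be the least $C$ for which \eqref{eq:carbery} holds for all finite sets of lines in $\F^n$. To our knowledge, the best bounds so far are
\[
\Big(\frac{n!}{n^n}\Big)^{\frac1{n-1}}\le C_n(\F)\le 1 ,
\]
which for $n=3$ read $\sqrt2/3\le C_3(\F)\le 1$. The lower bound, for infinite $\F$, comes from generic hyperplanes. The upper bound is due to Tidor, Yu and Zhao \cite[Theorem 1.10(b)]{TYZ}. Sharp constants are known for a different, entropic notion of multiplicity \cite{CY,CY2}, but for $N(x)$ those results again give the constant $1$.

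We determine the constant in three dimensions. Write $k(x)$ for the number of distinct lines of $\LL$ through $x$. Unless we speak of a set of lines, a collection may contain repetitions, which are counted in $L$ and in $N(x)$.

\begin{theorem}\label{thm:main}
Let $\F$ be any field and $\LL$ a collection of $L$ lines in $\F^3$. Then
\begin{equation}\label{eq:weighted}
\sum_{x\in J}\Big(\frac{k(x)}{k(x)-1}\,N(x)\Big)^{1/2}\le \frac1{\sqrt3}\,L^{3/2},
\end{equation}
and in particular
\begin{equation}\label{eq:main}
\sum_{x\in J}N(x)^{1/2}\le \frac1{\sqrt3}\,L^{3/2}.
\end{equation}
The constant in \eqref{eq:weighted} is optimal for $\F=\R$. The constant in \eqref{eq:main} is optimal among constants independent of $\F$; indeed, $C_3(\overline{\F}_p)=1/\sqrt3$ for every prime $p$.
\end{theorem}

Each term on the left of \eqref{eq:weighted} is at least $(3/2)^{1/2}$, so the theorem contains \eqref{eq:YZ} for $n=3$. Three different families give asymptotic equality in \eqref{eq:weighted}: generic planes, where $k(x)=3$; a real configuration with $k(x)=4$; and a configuration in $\F_q^3$ with $k(x)=q+1$, as $q\to\infty$. The second already beats generic planes in \eqref{eq:main}. The third has no real counterpart, so the optimal constant depends on the field.

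\begin{theorem}\label{thm:real}
We have $\frac12\le C_3(\R)<\frac1{\sqrt3}$. For sets of lines in $\R^3$ with at most four lines through each joint, the optimal constant is exactly $\frac12$.
\end{theorem}

To state what we obtain in higher dimensions, put $j=\lfloor 3n/4\rfloor$ and
\[
\tau_n=2^n\Big(\frac4{27}\Big)^{j/3}\binom nj^{-2/3},\qquad
\kappa(n,k)=\min\bigg\{\frac1n\prod_{i=1}^{n-2}\Big(1-\frac ik\Big),\ \tau_n\bigg\}.
\]
By Stirling's formula, $\tau_n^{1/n}\to 2^{1/6}3^{-1/4}<0.853$.

\begin{theorem}\label{thm:high}
Let $n\ge3$.

\emph{(i)} For any field $\F$ and any collection of $L$ lines in $\F^n$,
\[
\sum_{x\in J}\Big(\frac{N(x)}{\kappa(n,k(x))}\Big)^{\frac1{n-1}}\le L^{\frac n{n-1}}.
\]
Hence $C_n(\F)^{n-1}\le\min\{1/n,\tau_n\}$, and $C_n(\F)<0.853$ for all large $n$.

\emph{(ii)} If $r,s\ge2$ are integers with $r+s=n+1$, then
\[
C_n(\R)^{n-1}\ge\frac{r!\,s!}{r^rs^s}>\frac{n!}{n^n}.
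\]
\end{theorem}

Thus generic hyperplanes are not extremal for \eqref{eq:carbery} in any dimension $n\ge3$. We do not determine $C_3(\R)$, for which $1/2$ is our guess, nor the optimal constants for $n\ge4$.

The upper bounds use the polynomial method in the form developed by Zhang \cite{Z} and by Yu and Zhao \cite{YZ}, where a polynomial is made to vanish to a carefully chosen order at each joint. What is new is the count of the conditions that one joint imposes when all the lines through it are used at once.

More precisely, for $g\in\F[X_1,\dots,X_n]$ and $u\in\F^n\setminus\{0\}$, let $\deg_u g$ be the degree in $t$ of $g(X+tu)$. Given non-zero vectors $u_1,\dots,u_k$ spanning $\F^n$, and $b,w\in[0,\infty)^k$, we define
\[
V(b)=\{g:\ \deg_{u_i}g\le b_i\text{ for all }i\},\qquad
v(b)=\limsup_{d\to\infty}\frac{\dim V(db)}{d^n},
\]
\[
\cN(w)=\sum_{B}\prod_{i\in B}w_i ,
\]
where $B$ runs over the $n$-element sets of indices for which $(u_i)_{i\in B}$ is a basis. We call such a set $B$ a basis as well. In characteristic zero the spaces $V(b)$ are the inverse systems of power ideals; see \cite{AP}.

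\begin{proposition}\label{prop:local}
For all such $u_1,\dots,u_k$, $b$ and $w$,
\[
v(b)\cdot\cN(w)\le\frac{\kappa(n,k)}{n!}\Big(\sum_{i=1}^k w_ib_i\Big)^n .
\]
\end{proposition}

Section~\ref{sec:back} collects the tools we need. In section~\ref{sec:proof} we prove Proposition~\ref{prop:local} and deduce the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:high}. Section~\ref{sec:ex} contains the examples and the proof of Theorem~\ref{thm:real}. In section~\ref{sec:curves} we replace lines by algebraic curves and $L$ by their total degree.

Throughout, $\N=\{0,1,2,\dots\}$, $t_+=\max\{t,0\}$ and $b^I=\prod_{i\in I}b_i$. The notation $A\lesssim B$ means that $A\le cB$ for an absolute constant $c$.

\section{Background}\label{sec:back}

\subsection{The polynomial method with multiplicities}

We start with three properties of directional degrees. First,
\[
\deg_u(gh)=\deg_ug+\deg_uh .
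\]
Second, $\deg_ug$ is the maximum of $\deg_u$ over the homogeneous components of $g$, so $V(b)$ is a graded space. Third, in coordinates dual to a basis $B$, the number $\deg_{u_i}g$ for $i\in B$ is the degree of $g$ in the corresponding variable. In particular $V(b)$ is finite-dimensional, and
\begin{equation}\label{eq:box}
v(b)\le b^B\quad\text{for every basis }B.
\end{equation}

The Hasse derivatives $D^\alpha f$, $\alpha\in\N^n$, of a polynomial $f$ are defined by $f(X+Y)=\sum_\alpha D^\alpha f(X)\,Y^\alpha$. For $f\ne0$ and $x\in\F^n$, let $f_x$ be the non-zero homogeneous component of $f(x+X)$ of least degree, and let $\mult_xf$ be its degree. Comparing homogeneous components in the definition gives
\begin{equation}\label{eq:hasse}
D^\alpha f(x+X)=D^\alpha f_x(X)+\big(\text{terms of degree}>\mult_xf-|\alpha|\big).
\end{equation}

\begin{lemma}\label{lem:line}
Let $f\neq0$ have degree at most $d$, and let $\ell$ be a line with direction $u$. There is an integer $\mu$ such that

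\emph{(i)} $0\le\deg_uf_x\le\mult_xf-\mu$ for every $x\in\ell$, and

\emph{(ii)} $\sum_{x\in P}(\mult_xf-\mu)\le d$ for every finite $P\subset\ell$.
\end{lemma}

\begin{proof}
Let $\mu$ be the least value of $|\alpha|$ for which $D^\alpha f$ restricts to a non-zero polynomial on $\ell$. It exists because some Hasse derivative of $f$ is a non-zero constant. By \eqref{eq:hasse}, such a restriction with $|\alpha|=\mu$ vanishes to order at least $\mult_xf-\mu$ at each $x\in\ell$. Its degree is at most $d$, which gives (ii).

Let $x\in\ell$ and $m=\mult_xf$. If $|\alpha|<\mu$ then $D^\alpha f(x+tu)$ is the zero polynomial, so $D^\alpha f_x(u)=0$ by \eqref{eq:hasse}. Hence
\[
f_x(X+tu)=\sum_{|\alpha|\le m} D^\alpha f_x(u)\,t^{m-|\alpha|}X^\alpha
\]
has degree at most $m-\mu$ in $t$. As $f_x\ne0$, this is (i).
\end{proof}

The next lemma is the vanishing lemma and parameter count of Yu and Zhao \cite[Section 2]{YZ}, except that they select $n$ lines at each joint and we keep all of them.

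\begin{lemma}\label{lem:count}
Let $P$ be a non-empty set of joints of $\LL$. Suppose that there are real numbers $a_x$ $(x\in P)$ and $t_\ell$ $(\ell\in\LL)$ such that the numbers $b_{x,\ell}=(a_x-t_\ell)_+$ satisfy $\sum_{x\in P\cap\ell}b_{x,\ell}=1$ for each $\ell\in\LL$. Let $u_\ell$ be the direction of $\ell$, and for $d\in\N$ put
\[
V_{x,d}=\{g:\ \deg_{u_\ell}g\le d\,b_{x,\ell}\text{ for all }\ell\in\LL\text{ through }x\}.
\]
Then $\sum_{x\in P}\dim V_{x,d}\ge\binom{d+n}n$.
\end{lemma}

\begin{proof}
For each $x\in P$ choose a graded complement $U_x$ of $V_{x,d}$ in $\F[X_1,\dots,X_n]$. The requirement $f(x+X)\in U_x$ consists of $\dim V_{x,d}$ linear conditions on $f$. If the lemma fails, some $f\neq0$ of degree at most $d$ meets these requirements at all $x\in P$. Since $U_x$ is graded we have $f_x\in U_x$, so $f_x\notin V_{x,d}$ for every $x\in P$.

Write $m_y=\mult_yf$, and choose $x\in P$ minimising $m_x-da_x$. There is a line $\ell\in\LL$ through $x$ with $\deg_{u_\ell}f_x>d\,b_{x,\ell}$. With $\mu$ given by Lemma~\ref{lem:line} for $\ell$, we get
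\[
m_x-\mu>d\,b_{x,\ell}\ge d(a_x-t_\ell).
\]
For every $y\in P\cap\ell$, the choice of $x$ now gives
\[
m_y-\mu\ge m_x-\mu+d(a_y-a_x)>d(a_y-t_\ell).
\]
Also $m_y-\mu\ge0$ by Lemma~\ref{lem:line}(i). Thus $m_y-\mu\ge d\,b_{y,\ell}$, with strict inequality for $y=x$. Summing over $y\in P\cap\ell$ contradicts Lemma~\ref{lem:line}(ii).
\end{proof}

\subsection{Further tools}

The numbers $a_x$ and $t_\ell$ will come from the following lemma. It takes the place of the balancing arguments in \cite{YZ,TYZ}.

\begin{lemma}\label{lem:flow}
Consider a finite bipartite multigraph with parts $P$ and $\Lambda$, and let $\Lambda(T)$ be the set of neighbours of $T\subset P$. Let $\beta_x$ $(x\in P)$ and $\delta_\ell$ $(\ell\in\Lambda)$ be positive numbers with the same total, such that $\sum_{x\in T}\beta_x\le\sum_{\ell\in\Lambda(T)}\delta_\ell$ for all $T\subset P$. Then there are real numbers $a_x$, $t_\ell$ such that, if each edge between $x$ and $\ell$ has weight $(a_x-t_\ell)_+$, the weights at each $x$ sum to $\beta_x$ and the weights at each $\ell$ sum to $\delta_\ell$.
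\end{lemma}

\begin{proof}
By the max-flow min-cut theorem, there are non-negative edge weights $b_e$ with the required sums. Among these choose the ones minimising $\frac12\sum b_e^2$. All constraints are linear, so the Karush--Kuhn--Tucker conditions hold. That is, there are multipliers $a_x,t_\ell\in\R$ and $\lambda_e\ge0$ with $\lambda_eb_e=0$ and $b_e=a_x-t_\ell+\lambda_e$ for each edge $e$ between $x$ and $\ell$. This says that $b_e=(a_x-t_\ell)_+$.
\end{proof}

The two remaining facts are needed only for the bound involving $\tau_n$, and not for Theorem~\ref{thm:main}. The first is the Brunn--Minkowski inequality applied to $A+[0,1]^j$ and $A'+[0,1]^j$.

\begin{lemma}\label{lem:BM}
If $A,A'\subset\Z^j$ are finite and non-empty, then
\[
|A+A'+\{0,1\}^j|\ge\big(|A|^{1/j}+|A'|^{1/j}\big)^j .
\]
\end{lemma}

The second is a standard part of zonotopal algebra (see \cite{AP,HR}). We include the proof, since we need it over every field.

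\begin{lemma}\label{lem:zono}
Let $Y$ be a finite list of linear forms on a finite-dimensional space $W$, and let $\mathcal P(Y)$ be the span of the products of all sublists of $Y$. Then $\dim\mathcal P(Y)$ is at least the number of sublists of $Y$ that are bases of $W^*$.
\end{lemma}

\begin{proof}
We use induction on the length of $Y$. If $Y$ has no non-zero entry, then $\mathcal P(Y)$ consists of the constants and there is at most one basis. Otherwise remove a non-zero entry $y$ to obtain a list $Y'$, and let $Y''$ be the restriction of $Y'$ to $\ker y$. Restriction to $\ker y$ maps $\mathcal P(Y)$ onto $\mathcal P(Y'')$, and its kernel contains $y\,\mathcal P(Y')$. Hence $\dim\mathcal P(Y)\ge\dim\mathcal P(Y')+\dim\mathcal P(Y'')$. The bases in $Y$ that omit $y$ are those in $Y'$, and the bases that use $y$ correspond to those in $Y''$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:proof}

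We first give two estimates for $v(b)$, one for each term in the definition of $\kappa(n,k)$. The first comes from repeatedly dividing by linear forms. Such residuation is a familiar device for fat points (see \cite{CHT}); here the hyperplanes are removed simultaneously, at prescribed rates.

\begin{lemma}\label{lem:resid}
Let $\mathcal H$ be a finite family of linear hyperplanes in $\F^n$. For each $H\in\mathcal H$, let $c_H>0$, and let $I_H$ be a set of $n-1$ indices such that $(u_i)_{i\in I_H}$ spans $H$. Suppose that
\[
b_i=\sum_{H\in\mathcal H:\ u_i\notin H}c_H\qquad\text{for all }i .
\]
Then $v(b)\le\frac1n\sum_{H\in\mathcal H}c_H\,b^{I_H}$.
\end{lemma}

\begin{proof}
Let $y_H$ be a linear form with kernel $H$, and put $z^H=(\deg_{u_i}y_H)_{i=1}^k$. Thus $z^H_i$ is $0$ if $u_i\in H$ and $1$ otherwise, and $b=\sum_Hc_Hz^H$.

Let $b'\in\N^k$, and restrict the elements of $V(b'+z^H)$ to $H$. The kernel of this map is $y_HV(b')$. In the coordinates on $H$ dual to $(u_i)_{i\in I_H}$, the image consists of polynomials of degree at most $b'_i$ in the variable indexed by $i$. Therefore
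\begin{equation}\label{eq:step}
\dim V(b'+z^H)\le\dim V(b')+\prod_{i\in I_H}(b'_i+1).
\end{equation}

List the pairs $(H,m)$, with $m\in\N$ and $m<dc_H$, in non-decreasing order of $m/c_H$. Start from $b'=0$, where $\dim V(0)=1$, and add $z^H$ to $b'$ for each pair in turn. The final vector is $\sum_H\lceil dc_H\rceil z^H$, which is at least $db$ in each coordinate. When we reach $(H,m)$, each $H'$ has been used at most $c_{H'}m/c_H+1$ times, so at that moment $b'_i\le b_im/c_H+|\mathcal H|$. By \eqref{eq:step},
\begin{align*}
\dim V(db)&\le1+\sum_{H\in\mathcal H}\ \sum_{0\le m<dc_H}\ \prod_{i\in I_H}\Big(\frac{b_im}{c_H}+|\mathcal H|+1\Big)\\
&=\frac{d^n}n\sum_{H\in\mathcal H}c_H\,b^{I_H}+O(d^{n-1}),
\end{align*}
where the implied constant does not depend on $d$.
\end{proof}

The second estimate improves on \eqref{eq:box} when $B$ is transverse, in many ways, to a subspace spanned by some of the $u_i$. We pass from polynomials to their extreme monomials, as in the theory of Newton--Okounkov bodies \cite{KK,LM}.

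\begin{lemma}\label{lem:exchange}
Suppose that all $b_i$ are positive, and let $1\le j\le n$. Let $B$ be a basis, and let $S$ be a set of $j$ indices such that $(u_i)_{i\in S}$ spans a $j$-dimensional space $W$. Put $Z=\sum_Ib^I$, where $I$ runs over the $j$-element subsets of $B$ for which $W$ and $(u_i)_{i\in B\setminus I}$ together span $\F^n$. Then
\[
v(b)\,\big(1+(Z/b^S)^{1/j}\big)^j\le2^n\,b^B .
\]
\end{lemma}

\begin{proof}
Choose coordinates in which the $u_i$, $i\in S$, are the first $j$ unit vectors. Order monomials lexicographically, comparing the exponents of $X_n$ first, then those of $X_{n-1}$, and so on. For $g\ne0$ let $\ini(g)\in\N^n$ be the exponent of the smallest monomial of $g$, and for a subspace $U$ let $\ini(U)=\{\ini(g):0\ne g\in U\}$. Then $\ini(gh)=\ini(g)+\ini(h)$, and $|\ini(U)|=\dim U$ by Gaussian elimination. If $g|_W\ne0$, then $\ini(g)=\ini(g|_W)\in\N^j\times\{0\}$.

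Let $Q(b)\supset V(b)$ be the space defined by the conditions $\deg_{u_i}g\le b_i$ for $i\in B$ only. It has a basis consisting of the products $\prod_{i\in B}y_i^{e_i}$ with $e_i\le b_i$, where $(y_i)_{i\in B}$ is the dual basis of $B$. Put
\[
A=\ini\big(V(db)\big),\qquad A'=\ini\big(Q(db)|_W\big)\subset\N^j\times\{0\}.
\]
The forms $y_i|_W$, $i\in I$, are a basis of $W^*$ exactly for the sets $I$ in the definition of $Z$. Lemma~\ref{lem:zono}, applied to the list in which $y_i|_W$ occurs $\lfloor db_i\rfloor$ times, therefore gives $|A'|\ge Zd^j-O(d^{j-1})$.

Multiply an element of $V(db)$, an element of $Q(db)$ and a square-free monomial in $X_1,\dots,X_j$. The product lies in $Q(2db+j)$, where $j$ is added to every coordinate. Hence the set $A^+=A+A'+(\{0,1\}^j\times\{0\})$ satisfies
\[
|A^+|\le\dim Q(2db+j)=2^nb^Bd^n+O(d^{n-1}).
\]

Now split $A$ into fibres according to the last $n-j$ coordinates. Every non-empty fibre $F$ has at most $M=\prod_{i\in S}(db_i+1)$ elements. By Lemma~\ref{lem:BM}, the corresponding fibre of $A^+$ has at least
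\[
\big(|F|^{1/j}+|A'|^{1/j}\big)^j\ge|F|\,\big(1+(|A'|/M)^{1/j}\big)^j
\]
elements. Summing over the fibres gives $|A^+|\ge\dim V(db)\,(1+(|A'|/M)^{1/j})^j$. Divide by $d^n$ and let $d\to\infty$.
\end{proof}

We can now prove the local inequality.

\medskip
\noindent\textbf{Proposition~\ref{prop:local}.} \textit{With $\sigma=\sum_iw_ib_i$, we have
$v(b)\,\cN(w)\le\kappa(n,k)\,\sigma^n/n!$.}

\begin{proof}
We may assume that $v(b)>0$ and $\cN(w)>0$. Every index belongs to a basis, so \eqref{eq:box} shows that all $b_i$ are positive. In particular $\sigma>0$.

\textbf{The first bound.} In the manner of Motzkin and Straus \cite{MS}, we may replace $w$ by a maximiser of $\cN$ on the compact set $\{w'\in[0,\infty)^k:\sum w'_ib_i=\sigma\}$. Let $T$ be the support of $w$. The vectors $u_i$, $i\in T$, span $\F^n$ because $\cN(w)>0$. By Lagrange's condition there is a $\lambda$ with
\[
\frac{\partial\cN}{\partial w_i}(w)=\lambda b_i\qquad(i\in T),
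\]
and Euler's identity gives $\lambda=n\,\cN(w)/\sigma>0$.

Let $\mathcal H$ be the family of hyperplanes spanned by vectors $u_i$ with $i\in T$. For $H\in\mathcal H$, let $\mathcal I_H$ be the family of $(n-1)$-element sets $I\subset T$ for which $(u_i)_{i\in I}$ spans $H$. Put $c_H=\lambda^{-1}\sum_{I\in\mathcal I_H}w^I$, and choose $I_H\in\mathcal I_H$ minimising $b^I$. A basis containing $i$ consists of $i$ and $n-1$ indices spanning a hyperplane that misses $u_i$. Therefore
\[
b_i=\frac1\lambda\,\frac{\partial\cN}{\partial w_i}(w)=\sum_{H\in\mathcal H:\ u_i\notin H}c_H\qquad(i\in T).
\]
Dropping the conditions with $i\notin T$ only enlarges $V(db)$, so we can apply Lemma~\ref{lem:resid} to the vectors $u_i$, $i\in T$. Together with Maclaurin's inequality for the $k$ numbers $w_ib_i$, it gives
\[
v(b)\le\frac1n\sum_{H\in\mathcal H}c_H\,b^{I_H}
\le\frac1{n\lambda}\sum_{|I|=n-1}w^Ib^I
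\le\frac1{n\lambda}\binom k{n-1}\Big(\frac\sigma k\Big)^{n-1}.
\]
Substituting the value of $\lambda$, we obtain
\[
v(b)\,\cN(w)\le\frac{\sigma^n}{n^2}\binom k{n-1}k^{1-n}
=\frac{\sigma^n}{n!}\cdot\frac1n\prod_{i=1}^{n-2}\Big(1-\frac ik\Big).
\]

\textbf{The second bound.} Let $j=\lfloor3n/4\rfloor$. For an $n$-tuple $B$ of indices, put $\rho(B)=v(b)/b^B$ if the corresponding vectors form a basis, and $\rho(B)=0$ otherwise. Let $B$ be a random $n$-tuple and $S$ a random $j$-tuple, all $n+j$ entries being independent and equal to $i$ with probability $w_ib_i/\sigma$. Then
\[
p:=\E\,\rho(B)=n!\,v(b)\,\cN(w)/\sigma^n,
\]
so we must show that $p\le\tau_n$.

For a set $I$ of $j$ positions in $B$, let $B_I$ be obtained by writing the entries of $S$ in those positions, and put $R=\sum_I\rho(B_I)$. Given the entries of $B$ outside $I$, the variables $\rho(B)$ and $\rho(B_I)$ are independent and have the same distribution. By Cauchy--Schwarz, $\E[\rho(B)\rho(B_I)]\ge p^2$. Hence
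\begin{equation}\label{eq:CS}
\E[\rho(B)R]\ge\binom nj\,p^2 .
\end{equation}

On the other hand, if $\rho(B)$ and $R$ are both positive, then Lemma~\ref{lem:exchange} applies to $B$ and $S$, with $Z/b^S=R/\rho(B)$. Cube its conclusion, and use the inequality $(1+\zeta)^3\ge\frac{27}4\zeta^2$ for $\zeta\ge0$. The result is
\[
\rho(B)R^2\le G:=8^n(4/27)^j,
\]
which also holds when $\rho(B)R=0$. Thus $\rho(B)R\le(G\rho(B))^{1/2}$, and so $\E[\rho(B)R]\le(Gp)^{1/2}$. Comparing with \eqref{eq:CS} gives $p^3\le G\binom nj^{-2}=\tau_n^3$.
\end{proof}

The global bound follows by combining the proposition with Lemma~\ref{lem:count}.

\medskip
\noindent\textbf{Theorem~\ref{thm:high}(i).} \textit{Let $\LL$ be a collection of $L$ lines in $\F^n$, and put $\nu_x=\big(N(x)/\kappa(n,k(x))\big)^{1/(n-1)}$. Then $\sum_{x\in J}\nu_x\le L^{n/(n-1)}$.}

\begin{proof}
The set $J$ is finite, and we may assume that it is not empty. For $T\subset J$, let $\LL(T)$ be the subcollection of lines that meet $T$. Choose a non-empty $P\subset J$ maximising the ratio
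\[
\lambda=\frac{\sum_{x\in P}\nu_x}{|\LL(P)|}.
\]
Then $\sum_{x\in J}\nu_x\le\lambda L$, so it suffices to prove that $\lambda^{n-1}\le L$.

Put $\beta_x=\nu_x/\lambda$. By the choice of $P$, we have $\sum_{x\in T}\beta_x\le|\LL(T)|$ for all $T\subset P$, with equality for $T=P$. Apply Lemma~\ref{lem:flow} to the incidence graph of $P$ and $\LL(P)$, with all $\delta_\ell=1$. We obtain numbers $b_{x,\ell}$ that satisfy the hypothesis of Lemma~\ref{lem:count} for $P$ and $\LL(P)$, and also $\sum_{\ell\ni x}b_{x,\ell}=\beta_x$ for each $x\in P$.

Fix $x\in P$. Every line of $\LL$ through $x$ belongs to $\LL(P)$. Let $u_1,\dots,u_{k(x)}$ be the distinct directions of these lines. Let $w_i$ be the number of them with direction $u_i$, and let $b_i$ be the least $b_{x,\ell}$ among those. Then $V_{x,d}=V(db)$, $\cN(w)=N(x)$ and $\sum_iw_ib_i\le\beta_x$. By Proposition~\ref{prop:local},
\[
\limsup_{d\to\infty}\frac{\dim V_{x,d}}{d^n}\le\frac1{n!}\cdot\frac{\beta_x^n}{\nu_x^{n-1}}=\frac1{n!}\cdot\frac{\beta_x}{\lambda^{n-1}}.
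\]
Divide the conclusion of Lemma~\ref{lem:count} by $d^n$ and let $d\to\infty$. We get
\[
\lambda^{n-1}\le\sum_{x\in P}\beta_x=|\LL(P)|\le L. \qedhere
\]
\end{proof}

Since $\kappa(3,k)\le(k-1)/(3k)$, this proves \eqref{eq:weighted} and \eqref{eq:main}.

\section{Examples and the real case}\label{sec:ex}

\subsection{An example over finite fields}

We look for half of the points of $\F_q^3$, and lines that stay inside this half, with about $q$ of the lines through each point. For odd $q$, our set is where a quadratic polynomial takes non-zero square values, and our lines are tangent to the corresponding quadric. Squares play a similar role in the small Kakeya sets of \cite{SS}. The following description works in every characteristic.

\begin{proposition}\label{prop:finite}
For every prime power $q$, there is a set of at most $q^2(q+1)/2$ lines in $\F_q^3$ that has at least $q^2(q-1)/2$ joints of multiplicity $\binom{q+1}3$.
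\end{proposition}

\begin{proof}
For $z=(z_1,z_2,z_3)\in\F_q^3$ put
\[
\omega(z)=z_1z_2-z_3^2,\qquad\phi(z)=(z_1+z_2,\ z_3,\ \omega(z)),\qquad z^*=(z_2,z_1,z_3).
\]
The non-empty fibres of $\phi$ are the sets $\{z,z^*\}$. So, if $\Pi$ is the plane $z_1=z_2$, the set $P=\phi(\F_q^3\setminus\Pi)$ has $q^2(q-1)/2$ points.

Call a direction $e$ \emph{null} if $\omega(e)=0$. The null directions are $(s^2,t^2,st)$ for $[s:t]\in\mathbb P^1(\F_q)$. There are $q+1$ of them, and any three are independent, because a non-zero binary quadratic form has at most two projective zeros. For a null direction $e$,
\[
\phi(z+te)=\phi(z)+t\,d\phi_z(e),
\]
and the differential $d\phi_z$ has determinant $\pm(z_1-z_2)$. Hence $\phi$ maps each line with null direction that is not contained in $\Pi$ bijectively onto a line. Let $\LL$ be the set of these image lines. Each of them contains at least $q-1$ points of $P$.

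Let $z\notin\Pi$. The lines of $\LL$ through $\phi(z)$ are the images of the null lines through $z$ or $z^*$. The involution $*$ preserves null lines and $\phi(z^*)=\phi(z)$, so the lines through $z$ already give all of them. Thus exactly $q+1$ lines of $\LL$ pass through $\phi(z)$, with directions $d\phi_z(e)$, and any three of these are independent. Finally, counting incidences gives $|\LL|(q-1)\le|P|(q+1)$.
\end{proof}

The same lines may be regarded as lines over any extension of $\F_q$. Since
\[
\frac{\frac12q^2(q-1)\binom{q+1}3^{1/2}}{\big(\frac12q^2(q+1)\big)^{3/2}}\longrightarrow\frac1{\sqrt3}\qquad\text{as }q\to\infty,
\]
we have $C_3(\F_q)\to1/\sqrt3$ and $C_3(\overline\F_p)=1/\sqrt3$. Generic planes in $\R^3$ show that \eqref{eq:weighted} is sharp there, because $(3/2)^{1/2}\cdot\sqrt2/3=1/\sqrt3$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{An example over the reals}

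We use two families of hyperplanes with many points lying on $n+1$ of them, and keep only some of the lines that they form. For $n=3$ the planes are dual to the vertices of a prism over a regular polygon, a configuration known for its many coplanar quadruples \cite{B}.

\begin{proposition}\label{prop:prism}
Let $r,s\ge2$, $n=r+s-1$, and let $m>n$ be prime. There is a set of at most $\binom m{r-1}\binom m{s-1}$ lines in $\R^n$ that has at least $\frac1m\binom mr\binom ms$ joints of multiplicity $r^{s-1}s^{r-1}$, and has at most $rs$ lines through any point.
\end{proposition}

\begin{proof}
Let $E$ be the space of pairs $(F,G)$ of real binary forms, of degrees $r$ and $s$ respectively, such that $F(1,\mathrm i)=G(1,\mathrm i)$, where $\mathrm i=\sqrt{-1}$. These are two independent real conditions, so $\dim E=n+1$. We work in the projective space $\mathbb P(E)$.

For $a\in\{0,\dots,m-1\}$ put $y_a=X\cos(\pi a/m)+Y\sin(\pi a/m)$. For a set $A$ of such indices put $y_A=\prod_{a\in A}y_a$, and let $\Sigma A$ be the sum of its elements. Then $y_A(1,\mathrm i)=e^{\pi\mathrm i\Sigma A/m}$. Define
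\[
E(A,B)=\{(F,G)\in E:\ y_A\text{ divides }F\text{ and }y_B\text{ divides }G\}.
\]

\textbf{The lines.} Evaluation at $(1,\mathrm i)$ maps the real linear forms isomorphically onto $\C$. So, if $|A|=r-1$ and $|B|=s-1$, the map $(F,G)\mapsto F(1,\mathrm i)$ is an isomorphism from $E(A,B)$ to $\C$. Let $\LL$ be the set of projective lines given by these two-dimensional spaces. At any point of such a line, both $F$ and $G$ are non-zero, so they have at most $r$ and $s$ factors $y_a$ respectively. Hence at most $rs$ lines of $\LL$ pass through any point.

\textbf{The joints.} Let $|A|=r$, $|B|=s$ and $\Sigma A\equiv\Sigma B\pmod m$. Then $E(A,B)$ is spanned by $(y_A,\pm y_B)$, for a suitable sign, and defines a point $x$ from which $A$ and $B$ can be recovered. As $m$ is a prime larger than $r$ and $s$, translating sets modulo $m$ shows that $\Sigma A$ and $\Sigma B$ are equidistributed modulo $m$. So there are $\frac1m\binom mr\binom ms$ such points.

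\textbf{The multiplicities.} Each of the divisibility conditions $y_a\mid F$ $(a\in A)$ and $y_c\mid G$ $(c\in B)$ is the vanishing of a linear functional. This gives $n+1$ functionals on the $n$-dimensional space $E/E(A,B)$, and any $n$ of them are independent. Indeed, an element of $E(A\setminus\{a\},B)$ has $G\in\R y_B$, and $F$ is determined by $G$; so this space equals $E(A,B)$. The same holds for $E(A,B\setminus\{c\})$.

It follows that the linear relation among the functionals has no zero coefficient. After rescaling, they identify $E/E(A,B)$ with the space of vectors in $\R^{A\sqcup B}$ whose coordinates sum to zero. The lines of $\LL$ through $x$ are given by the spaces $E(A\setminus\{a\},B\setminus\{c\})$, and their directions become the vectors $e_a-e_c$ with $a\in A$ and $c\in B$. The bases among these vectors correspond to the spanning trees of the complete bipartite graph $K_{r,s}$, of which there are $r^{s-1}s^{r-1}$.

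Finally, pass to an affine chart of $\mathbb P(E)$ that contains all these joints.
\end{proof}

Letting $m\to\infty$, we obtain
\[
C_n(\R)^{n-1}\ge r^{s-1}s^{r-1}\cdot\frac{\big((r-1)!\,(s-1)!\big)^n}{(r!\,s!)^{n-1}}=\frac{r!\,s!}{r^rs^s}.
\]
To compare this with generic hyperplanes, put $\psi(i)=i!/i^i$. The ratio $\psi(i+1)/\psi(i)=(1+1/i)^{-i}$ is strictly decreasing in $i$, and $s\ge2$. Therefore
\[
\frac{\psi(n)}{\psi(s)}=\prod_{i=s}^{s+r-2}\Big(1+\frac1i\Big)^{-i}<\prod_{i=1}^{r-1}\Big(1+\frac1i\Big)^{-i}=\psi(r).
\]
This proves Theorem~\ref{thm:high}(ii).

\subsection{The gap in $\R^3$}

Near-equality in \eqref{eq:main} requires most of the sum to come from joints with $k(x)$ large. Over the reals this is prevented by the following result.

\begin{theorem}[{Iliopoulou, \cite[Proposition 1.2]{I}}]\label{thm:I}
Let $\LL$ be a set of $L$ lines in $\R^3$ and let $N,k$ be positive integers. The set $J^k_N$ of joints with $N\le N(x)<2N$ and $k\le k(x)<2k$ satisfies
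\[
|J^k_N|\,N^{1/2}\lesssim L^{3/2}k^{-1/2}+Lk^{-1}N^{1/2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
If $k(x)\le4$ for all joints, then \eqref{eq:weighted} gives $\sum N(x)^{1/2}\le\frac12L^{3/2}$. Proposition~\ref{prop:prism} with $r=s=2$ shows that this is optimal, and hence that $C_3(\R)\ge\frac12$. It remains to prove the strict upper bound.

A joint with $k(x)<2k$ has $N(x)\le8k^3$. Summing Theorem~\ref{thm:I} over the powers of two $N\le8k^3$ gives
\[
\sum_{x\in J:\ k\le k(x)<2k}N(x)^{1/2}\lesssim L^{3/2}k^{-1/2}\log(2k)+Lk^{1/2}.
\]
Let $K\ge2$ be a power of two, and sum over the powers of two $k$ with $K\le k<L/K$. The joints with $K\le k(x)<L/K$ then contribute $\lesssim L^{3/2}K^{-1/2}\log K$. Fix an absolute constant $K$ so large that this contribution is at most $0.01L^{3/2}$, and put $K'=200K^2$.

Suppose that $L\ge K'$, and consider the joints with $k(x)\ge L/K$. For any $h$ points we have $\sum k(x)\le L+\binom h2$, since a line containing $i$ of them contributes $i\le1+\binom i2$. If there were $2K$ such joints, we would get $2L\le L+2K^2$, which is false. So there are fewer than $2K$, and their values $k(x)$ sum to at most $L+2K^2\le1.01L$. As $N(x)\le k(x)^3/6$, they contribute at most $(1.01L)^{3/2}/\sqrt6\le0.42L^{3/2}$.

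Thus the joints with $k(x)>K'$ contribute at most $0.43L^{3/2}$. This is also true when $L<K'$, as there are then none. Let $\Sigma=\sum_{x\in J}N(x)^{1/2}$, let $\Sigma_0$ be the part of this sum with $k(x)\le K'$, and put $\eta=1/(2K')$. We have shown that $\Sigma_0\ge\Sigma-0.43L^{3/2}$. Since $(k/(k-1))^{1/2}\ge1+1/(2k)$, inequality \eqref{eq:weighted} gives $\Sigma+\eta\Sigma_0\le L^{3/2}/\sqrt3$. Combining the two,
\[
\Sigma\le\frac{1/\sqrt3+0.43\,\eta}{1+\eta}\,L^{3/2},
\]
and this constant is smaller than $1/\sqrt3$.
\end{proof}

\section{The case of algebraic curves}\label{sec:curves}

Inequality \eqref{eq:carbery} was extended to real curves of bounded degree in $\R^3$ in \cite{I}, and to joints at regular points of arbitrary curves in \cite{TYZ}. Our upper bounds hold for curves with unchanged constants, and singular points may be included. In this section $\F$ is algebraically closed.

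\subsection{Branches and tangent directions}

Let $\gamma\subset\F^n$ be an irreducible algebraic curve, and let $\deg\gamma$ be the degree of its projective closure. A \emph{branch} of $\gamma$ at $x$ is a point of the normalisation of $\gamma$ lying over $x$. In terms of a local parameter $t$ at that point, the coordinates are power series
\begin{equation}\label{eq:branch}
x+t^hu+O(t^{h+1}),\qquad h\ge1,\quad u\in\F^n\setminus\{0\},
\end{equation}
and $u$ is the \emph{tangent direction} of the branch. By B\'ezout's theorem, if a polynomial $g$ does not vanish identically on $\gamma$, its orders of vanishing along the branches of $\gamma$ sum to at most $\deg g\cdot\deg\gamma$.

\medskip
\noindent\textbf{Definition.} \textit{Let $\Gamma$ be a finite collection of irreducible curves in $\F^n$, and put $\deg\Gamma=\sum_{\gamma\in\Gamma}\deg\gamma$. For a point $x$, let $N(x)$ be the number of unordered $n$-tuples of branches at $x$, of members of $\Gamma$, whose tangent directions are independent. Let $k(x)$ be the number of distinct tangent lines of the branches at $x$. We call $x$ a joint if $N(x)>0$.}
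\medskip

Joints are singular points of the union of the curves, so there are finitely many. The analogue of Lemma~\ref{lem:line} is the following.

\begin{lemma}\label{lem:curve}
Let $f\ne0$ have degree at most $d$, and let $\gamma$ be an irreducible curve. There is an integer $\mu$ such that

\emph{(i)} $0\le\deg_uf_x\le\mult_xf-\mu$ whenever $\gamma$ has a branch at $x$ with tangent direction $u$, and

\emph{(ii)} for any finite set of branches of $\gamma$, the sum of the numbers $\mult_xf-\mu$, where $x$ is the centre of the branch, is at most $d\deg\gamma$.
\end{lemma}

\begin{proof}
Let $\mu$ be the least $|\alpha|$ for which $D^\alpha f$ does not vanish identically on $\gamma$. Consider a branch \eqref{eq:branch} and put $m=\mult_xf$. By \eqref{eq:hasse}, for $|\alpha|\le m$ the expansion of $D^\alpha f$ along the branch is
\[
D^\alpha f_x(u)\,t^{h(m-|\alpha|)}+\text{higher powers of }t.
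\]
Hence $D^\alpha f_x(u)=0$ for $|\alpha|<\mu$, and (i) follows as in Lemma~\ref{lem:line}. In particular $m\ge\mu$. So a derivative with $|\alpha|=\mu$ vanishes along the branch to order at least $h(m-\mu)\ge m-\mu$. Applying B\'ezout's theorem to one that does not vanish identically on $\gamma$ gives (ii).
\end{proof}

\subsection{The bound for curves}

\begin{theorem}\label{thm:curves}
Let $\Gamma$ be a finite collection of irreducible curves in $\F^n$, with set of joints $J$. Then
\[
\sum_{x\in J}\Big(\frac{N(x)}{\kappa(n,k(x))}\Big)^{\frac1{n-1}}\le(\deg\Gamma)^{\frac n{n-1}}.
\]
In particular, for $n=3$ we have $\sum_{x\in J}N(x)^{1/2}\le(\deg\Gamma)^{3/2}/\sqrt3$.
\end{theorem}

\begin{proof}
Let $\nu_x$ be the summand, and let $\Gamma(T)$ be the subcollection of curves that meet $T\subset J$. Assuming $J\neq\emptyset$, choose a non-empty $P\subset J$ maximising $\lambda=\sum_{x\in P}\nu_x/\deg\Gamma(P)$. It suffices to prove that $\lambda^{n-1}\le\deg\Gamma$.

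Form the bipartite multigraph on $P$ and $\Gamma(P)$ with one edge between $x$ and $\gamma$ for each branch of $\gamma$ at $x$. Lemma~\ref{lem:flow} applies with $\beta_x=\nu_x/\lambda$ and $\delta_\gamma=\deg\gamma$. It gives each such branch $e$ a weight $b_e=(a_x-t_\gamma)_+$. Let $V_{x,d}$ be the space of $g$ with $\deg_ug\le d\,b_e$ for every branch $e$ at $x$, where $u$ is the tangent direction of $e$.

We claim that $\sum_{x\in P}\dim V_{x,d}\ge\binom{d+n}n$. If not, then as in Lemma~\ref{lem:count} there is an $f\ne0$ of degree at most $d$ with $f_x\notin V_{x,d}$ for all $x\in P$. Choose $x\in P$ minimising $\mult_xf-da_x$. Some curve $\gamma$ has a branch $e$ at $x$, with direction $u$, such that $\deg_uf_x>d\,b_e$. Take $\mu$ from Lemma~\ref{lem:curve} for $\gamma$. The inequalities in the proof of Lemma~\ref{lem:count} show that $\mult_yf-\mu\ge d\,b_{e'}$ for every branch $e'$ of $\gamma$ at a point $y\in P$, strictly for $e'=e$. The weights $b_{e'}$ sum to $\deg\gamma$, which contradicts Lemma~\ref{lem:curve}(ii).

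Now apply Proposition~\ref{prop:local} at each $x\in P$. Here $w_i$ is the number of branches at $x$ with direction $u_i$, and $b_i$ is the least of their weights. As in section~\ref{sec:proof}, letting $d\to\infty$ in the claim gives $\lambda^{n-1}\le\sum_{x\in P}\beta_x=\deg\Gamma(P)$.
\end{proof}

We finish with the setting of \cite[Section 4]{I}. There, the degree of a real algebraic curve is that of the smallest complex curve containing it, and $N(x)$ counts independent triples among the lines tangent at $x$ to curves of the collection.

\begin{corollary}
Let $\Gamma$ be a finite collection of curves in $\R^3$, each of which is either a real algebraic curve of degree at most $b$, or is parametrised by real polynomials of degree at most $b$. Then
\[
\sum_{x\in J}N(x)^{1/2}\le\frac{b^{3/2}}{\sqrt3}\,|\Gamma|^{3/2}.
\]
\end{corollary}

\begin{proof}
Each member of $\Gamma$ lies in a complex algebraic curve of degree at most $b$. Apply Theorem~\ref{thm:curves} to the irreducible components of these complex curves, whose total degree is at most $b|\Gamma|$. A tangent line to a real curve at $x$ is a limit of secants through $x$, so it is the tangent line of a branch at $x$ of the complex curve. Real vectors that are independent over $\R$ are independent over $\C$. Hence passing to the complex curves does not decrease any $N(x)$.
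\end{proof}

\end{document}
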